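\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\side}{side}
\DeclareMathOperator{\OPT}{OPT}

\title{An Efficient Approximation Scheme for Euclidean Orienteering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In rooted Euclidean orienteering, one is given $n$ points in $\R^d$, a root and a
budget, and seeks a path from the root that obeys the budget and visits the most points.
The fastest previous $(1-\delta)$-approximation algorithm, by Gottlieb, Krauthgamer and
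Rika (2020), takes time $n^{O(1/\delta)}2^{(d/\delta)^{O(d)}}$.
We remove $\delta$ from the exponent of $n$, and give a deterministic algorithm with
running time $2^{d^{O(d)}/\delta^{d-1}}n^{O(1)}$.
It also handles arbitrary prizes and a prescribed endpoint.
In fixed dimension, the dependence on $\delta$ equals the best one known for Euclidean TSP,
and we show that any improvement would carry over to TSP.

Earlier schemes guess $1/\delta$ vertices of an optimal path. We avoid this by using two
consequences of optimality: few long pieces of the path can meet a small region, and the
input cannot be very dense near the path. The second fact lets us reroute any piece of the
path, almost for free, through an anchor taken from a set whose size does not depend on $n$.
\end{abstract}

\section{Introduction}

The Traveling Salesman Problem (TSP) asks for a shortest tour through all the given sites.
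\emph{Orienteering} reverses the roles of objective and constraint: the length of the route
is limited, and the route should reach as many sites as it can. It is the basic routing
problem for a vehicle with a fixed supply of fuel or time. It is NP-hard already in the
plane, and its approximation is delicate because the limit may not be exceeded even slightly.

We study the \emph{rooted} problem in Euclidean space. An instance consists of a set $P$ of
$n$ points in $\R^d$, a root $s\in P$ and a budget $\B$. A path is feasible if it starts at
$s$ and its length is at most $\B$. It is a $(1-\delta)$-approximation if, in addition, no
feasible path visits more than $1/(1-\delta)$ times as many points.

Constant-factor approximations were found by Arkin, Mitchell and Narasimhan~\cite{AMN98} for
the plane, and by Blum et al.~\cite{BCKLMM07} and Bansal et al.~\cite{BBCM04} for general
metrics. Blum et al.\ introduced the \emph{excess} of a path, which is the amount by which its
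length exceeds the distance between its ends. Chen and Har-Peled~\cite{CH08} obtained a
polynomial-time approximation scheme in fixed dimension. They cut an optimal path into about
$1/\delta$ pieces with equally many points, and discard the piece of largest excess. The length
saved pays for approximating the other pieces. Their running time is
$n^{O(d\sqrt d/\delta)}2^{(d/\delta)^{O(d)}}$. Gottlieb, Krauthgamer and Rika~\cite{GKR20}
reduced it to $n^{O(1/\delta)}2^{(d/\delta)^{O(d)}}$ by a plane sweep, and to our knowledge
this has remained the best bound.

Both schemes enumerate the endpoints of the pieces, and both keep track of all the pieces at
once in a dynamic program. Each of these steps alone costs $n^{\Omega(1/\delta)}$. Euclidean TSP, in
contrast, has an \emph{efficient} scheme (EPTAS), whose exponent of $n$ does not depend on
$\delta$. Its running time in fixed dimension is $2^{O(1/\delta^{d-1})}$ times a nearly linear
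function of $n$~\cite{KNW25,MZ24}. We show that orienteering has an EPTAS with the same
dependence on $\delta$.

\subsection{Our Results}

Our main theorem allows every point to carry a prize. Unit prizes give the problem above.

\begin{theorem}\label{thm:main}
Let $d\ge2$. Given $n$ points in $\R^d$ with nonnegative prizes, a root $s$, a budget $\B$ and
$\delta\in(0,1)$, a deterministic algorithm finds in time
\[
  2^{d^{O(d)}/\delta^{d-1}}\cdot n^{O(1)}
\]
a feasible path whose total prize is at least $1-\delta$ times the optimum. The same holds
when the path must end at a given point $t$, possibly $t=s$. The hidden constants are absolute.
\end{theorem}

Both factors improve on~\cite{GKR20}. In the plane, for instance, the running time is
$2^{O(1/\delta)}n^{O(1)}$, which is polynomial even for $\delta=1/\log n$. Our second result
shows that the dependence on $\delta$ cannot be improved without improving it for TSP.

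\begin{theorem}\label{thm:tsp}
Let $\delta\le1/20$. A $(1+21\delta)$-approximate TSP tour of $n$ points in $\R^d$ can be found in
polynomial time using $O(1/\delta)$ calls to a $(1-\delta)$-approximation algorithm for rooted
orienteering. Each call has at most $5n/\delta$ distinct points of $\R^d$ and unit prizes.
\end{theorem}

For fixed $d\ge 2$, a scheme for TSP with running time $2^{o(1/\delta^{d-1})}n^{O(1)}$ would violate
Gap-ETH~\cite{KNW25}, so the same is true of orienteering. We state the reduction itself because a
recently announced subexponential algorithm for $k$-SAT (see the discussion in~\cite{Zhou26})
would refute that hypothesis. Neither theorem depends on it. The exponent of $n$ in
Theorem~\ref{thm:main} is a large constant, and we do not know whether nearly linear time is possible.

The algorithm is a dynamic program over one shifted dissection, as in Arora's
scheme~\cite{Arora98}. We keep the idea of~\cite{CH08} of paying for errors by discarding pieces,
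but we never guess the pieces. The main new ingredient is the construction of anchors
(Lemma~\ref{lem:anchors}). We combine it with a packing bound (Lemma~\ref{lem:packing}) based on
2-opt moves, in the spirit of~\cite{CKT99,BBKK23}. The crossings that can be charged to excess are
handled by the sparsity-sensitive patching of Kisfaludi-Bak, Nederlof and
W\k{e}grzycki~\cite{KNW25}. Since we patch only some of the crossings, we prove the variant we need
(Lemma~\ref{lem:patch}). Our choice of axes (Lemma~\ref{lem:rotation}) refines the choice of sweep
direction in~\cite{GKR20}, and diagonal shifts with an odd denominator go back to Chan~\cite{Chan98}.

\subsection{Related Work}

Approximation schemes for Euclidean TSP and $k$-TSP originate with Arora~\cite{Arora98} and
Mitchell~\cite{Mitchell99}. Van Wijland and Zhou~\cite{WZ24} obtained the dependence
$2^{O(1/\delta^{d-1})}$ for $k$-TSP, where the length is approximated and the number of points is
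not. For orienteering, Chekuri, Korula and P\'al~\cite{CKP12} gave a $(2+\epsilon)$-approximation
in general metrics, and Ren and Salavatipour~\cite{RS25} gave a quasi-polynomial-time scheme in
doubling metrics. Skachkov and Dorn~\cite{SD26} recently found an EPTAS for Euclidean minimum
latency, a problem without a hard budget.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
We write $|xy|$ for Euclidean distance and $\hat v=v/|v|$. A path $\pi$ is a sequence of points,
which we also view as a polygonal curve of length $\norm\pi$. Its \emph{chord} is the segment from
its first point to its last, and its \emph{excess} $\E(\pi)$ is $\norm\pi$ minus the length of the
chord. The excess of a subcurve is at most that of the whole curve. We write $\norm\pi_1$ and
$\E_1(\pi)$ for length and excess in the $\ell_1$ norm. For nonzero vectors $v,w$ we have
$(|v|+|w|)^2-|v+w|^2=|v||w||\hat v-\hat w|^2$, and therefore
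\begin{equation}\label{eq:angle}
  |v|+|w|-|v+w|\ \ge\ \tfrac14\min\{|v|,|w|\}\,|\hat v-\hat w|^2 .
\end{equation}

In \emph{point-to-point orienteering}, $P$ is a multiset of $n$ points, and copies count as
different points. We are given two different members $s,t$ of $P$ and a budget $\B\ge|st|$. The goal is
a path from $s$ to $t$ of length at most $\B$ that visits the most points.

We use the real RAM with square roots. As is customary for compressed quadtrees~\cite{HarPeled11},
we also allow floor and logarithm, and finding the smallest dyadic interval that contains two given
numbers.\footnote{These operations serve only to round numbers and to locate cells. For rational
input the dissection below has polynomially many levels, and comparisons suffice.}

\paragraph{Algorithms.}
We use two known algorithms, both deterministic. Garg~\cite{Garg05} finds in polynomial time a tree
on $\kappa$ vertices of a weighted graph whose weight is at most twice the minimum. If we round distances up
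to multiples of $\rho/n$, this gives the following \emph{tree test} for a set of at most $n$ points: it
returns a tree of length at most $4\rho$ on exactly $\kappa$ of the points, or it certifies that no such tree has
length at most $\rho$.

The second is the rank-based reduction of Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN15}.
Given a family $\mathcal A$ of weighted partitions of a set $U$, it finds in time
$|\mathcal A|^{O(1)}2^{O(|U|)}$ a \emph{representative} subfamily of size at most $2^{|U|}$. This means that for
every partition $\mathcal Q$ of $U$, the least weight of a member whose join with $\mathcal Q$ is $\{U\}$ is the
same in both families. Weights are only compared, so they may be real.

\section{An approximation algorithm for point-to-point orienteering}\label{sec:p2p}

This section proves the following theorem, from which Section~\ref{sec:eptas} derives
Theorem~\ref{thm:main}.

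\begin{theorem}\label{thm:p2p}
Given a point-to-point instance and an integer $m\ge10$, one can deterministically find in time
$2^{d^{O(d)}m^{d-1}}n^{O(1)}$ a feasible path with at least $(1-3/m)k$ points, where $k$ is the optimum.
\end{theorem}

We first explain the idea. Cut an optimal path into $m$ legs with equally many points, and let
$\sigma$ be the largest saving in length from discarding one or two legs. We can afford an error
proportional to $\sigma$, but $\sigma$ may be tiny compared to $\B$, so we cannot move all the
crossings of the path to portals. Instead we describe how the path crosses the boundary of a cell in
three ways. Crossings caused by wiggles or by short legs account for length only $O_d(m\sigma)$, and
these can be moved to portals. Legs much longer than the cell make $O(1)$ other crossings, and these
are recorded exactly. There remain $O_d(m)$ crossings in the whole dissection. At each of them we
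discard a small portion of the path and go through an anchor instead.

\subsection{Slack}

Fix an optimal path $\pi^*=\ip{p_0,\dots,p_N}$ with $k=N+1$ different points, and set
\[
  M=129d^2m^2 .
\]
Cut $\pi^*$ at the vertices $p_{\lfloor jN/M\rfloor}$ into $M$ \emph{links}, some of which may be single
vertices. A \emph{run} is a union of at most $M/m$ consecutive links. Group the links into $m$
consecutive runs $\Pi_1,\dots,\Pi_m$ of $M/m$ links each, called \emph{legs}, and let $\Pi_i$ go from
$a_i$ to $b_i$. A link has at least $\lfloor N/M\rfloor+1$ vertices, of which fewer than $N/M$ are interior.
A run has fewer than $N/m$ interior vertices. Let $\sigma^*\ge0$ be the least number such that
\begin{equation}\label{eq:stable}
  \E(\Gamma)\le\sigma^*\ \text{ for every run }\Gamma,
  \qquad
  |a_ib_i|+|a_jb_j|-|a_ia_j|-|b_ib_j|\le\sigma^*\ \text{ for all }i\ne j .
\end{equation}

\begin{lemma}\label{lem:slack}
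One can list $O(n^4\log n)$ numbers, one of which is a value $\sigma$ with $\sigma^*\le\sigma\le2\sigma^*$.
There is a path $\pi'$ from $s$ to $t$ of length at most $\B-\sigma/2$ that misses at most $2N/m$ points of $\pi^*$.
It consists of links, possibly reversed, and at most two new edges, called \emph{jumps}.
\end{lemma}

\begin{proof}
Consider the nonnegative numbers $y=|ab|+|a'b'|-|aa'|-|bb'|$ with $a,b,a',b'\in P$. The excess of
$\ip{p_i,\dots,p_j}$ is $\sum_{i<l<j}(|p_ip_l|+|p_lp_{l+1}|-|p_ip_{l+1}|)$, a sum of at most $n$ such numbers.
So some $y$ satisfies $y\le\sigma^*\le ny$, and we list $2^jy$ for all $y$ and $0\le j\le\lceil\log_2n\rceil$.

If $\sigma^*$ is attained by a run, replace that run by its chord. If it is attained by $i<j$, follow $\pi^*$ to $a_i$,
jump to $a_j$, follow $\pi^*$ backwards to $b_i$, jump to $b_j$, and continue to $t$. Both changes save at least $\sigma^*$.
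\end{proof}

Fix this $\sigma$, which may be $0$. Call a leg \emph{long} if its length exceeds $64\sigma$.

\begin{lemma}\label{lem:packing}
A set $Y$ of diameter at most $y$ meets at most four long legs of length at least $64y$.
\end{lemma}

\begin{proof}
Suppose that it meets five, and fix $x\in Y$. Each of the five satisfies
\[
  \norm{\Pi_i}-\sigma\ \le\ |a_ix|+|xb_i|\ \le\ |a_ib_i|+\sigma+2y ,
\]
so it has an endpoint at distance at least $(\norm{\Pi_i}-\sigma)/2>0$ from $x$. By symmetry, assume that for three of the
legs this endpoint is $a_i$. Among three unit vectors, some two have inner product at least $-1/2$. Hence \eqref{eq:angle} gives two
of these legs with $|a_ia_j|\le|a_ix|+|a_jx|-\mu/4$, where $\mu=\min\{|a_ix|,|a_jx|\}$. Adding
$|b_ib_j|\le|b_ix|+|b_jx|$ yields
\[
  |a_ia_j|+|b_ib_j|\le|a_ib_i|+|a_jb_j|+2\sigma+4y-\mu/4 .
\]
By \eqref{eq:stable}, $\mu\le12\sigma+16y$. So one of the two legs has length at most $25\sigma+32y$, a contradiction.
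\end{proof}

\subsection{Anchors}

Let $G$ be the minimum of $\B-|sx|-|xt|$ over the vertices $x$ of $\pi^*$. There are at most $n$ possible values of $G$.
A vertex $x^*$ attaining it splits $\pi^*$ into two \emph{halves}, whose excesses sum to at most $G$. If $G=0$, then $\pi^*$ lies
on the segments $sx^*$ and $x^*t$, and the algorithm will find it directly. So assume $G>0$, and set
\[
  L=2000d^3G,\qquad \rho=\frac{G}{50M},\qquad \beta=\frac L\rho=(dm)^{O(1)},\qquad \bar\sigma=5M^2\beta\sigma .
\]
Group the links greedily into consecutive \emph{blocks}, starting a new block whenever the next link would make the current
one longer than $L$. Every block has length at most $L$ or is a single link, and two consecutive blocks have total length
greater than $L$.

\begin{lemma}\label{lem:blocks}
The links that meet a set of diameter at most $L-G$ lie in at most six blocks.
\end{lemma}

\begin{proof}
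The part of a half between its first and last visits to the set has length at most $(L-G)+G$. It cannot contain two
consecutive blocks, so it meets at most three.
\end{proof}

An \emph{anchor system} assigns to all $u,v\in P$ a set $A(u,v)$ of $(dm)^{O(d)}$ points of $\R^d$.

\begin{lemma}\label{lem:anchors}
Given $k,\sigma,G$, one can list $O(n^2)$ anchor systems in time $(dm)^{O(d)}n^{O(1)}$, one of which has the following property.
If $Q$ is a link from $p$ to $q$, and its block goes from $u$ to $v$, then there is an \emph{anchor} $z_Q\in A(u,v)$ with
\[
  |pz_Q|+|z_Qq|\le\norm Q+\sigma/M .
\]
\end{lemma}

\begin{proof}
We always put $u$ in $A(u,v)$, which takes care of blocks that are single links. So consider only blocks of length at most $L$.
If $\rho<2\bar\sigma$, then $L<(dm)^{O(1)}\sigma$. In this case we add to $A(u,v)$ a $\sigma/(2M)$-net of the ball of radius $L$ around $u$,
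and let $z_Q$ be a net point nearest to $p$. From now on $\rho\ge2\bar\sigma\ge 2\sigma$.

\emph{Links of length at most $\rho$.}
Let $\kappa=\lceil N/(2M)\rceil$. Apply the tree test to $P$ repeatedly, each time deleting the vertices of the tree it returns, until it
returns none. Call a point \emph{crowded} if more than $4M$ of these trees have a vertex within distance $\rho$ of it.

No vertex $x$ of $\pi^*$ is crowded. Otherwise, join $4M+1$ trees to $x$ and double all edges. This gives a closed walk through $x$ of length at
most $10\rho(4M+1)\le G$, and it visits $(4M+1)\kappa>2N\ge k$ points. Going from $s$ to $x$, around this walk, and then to $t$ costs
at most $|sx|+G+|xt|\le\B$, which contradicts the optimality of $\pi^*$.

Let $Q$ be a link of length at most $\rho$. It has at least $2\kappa-1$ vertices. Fewer than $\kappa$ of them are outside the trees, since
otherwise the last test would have returned a tree. So at least $\kappa$ of them lie in trees, and these trees number at most $4M$. Thus
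some tree contains at least $\kappa/(4M)$ vertices of $Q$.

We sample at most $16M^2$ vertices of each tree. If $\kappa\le16M^2$, take all of them. Otherwise, number the vertices of each tree from $0$ to
$\kappa-1$ and fix a prime $\kappa'\in[\kappa,2\kappa]$. For $(\alpha,\alpha')\in\Z_{\kappa'}^2$, take the vertices numbered $\alpha+j\alpha'\bmod\kappa'$
for $1\le j\le16M^2$. For a random pair these numbers are pairwise independent, and each selects a vertex of $Q$ with probability at least
$1/(8M)$. By Chebyshev's inequality, $Q$ is missed with probability at most $1/(2M)$. So for some pair, the sample meets every link of
length at most $\rho$. We list one system for each pair.

The sampled points that are not crowded are called \emph{seeds}. A set of diameter at most $\rho$ contains at most $64M^3$ seeds. Hence
the set $S(u,v)$, which consists of $u$, $v$ and the seeds within distance $L$ of $u$, has size $(dm)^{O(d)}$. We put $S(u,v)$ in $A(u,v)$.
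For a link of length at most $\rho$, the anchor is a seed among its vertices.

\emph{Links longer than $\rho$.}
Let $Q$ be such a link. Take the maximal sequence of consecutive links longer than $\rho$ that contains $Q$ and stays within its block. Extend it in each
direction to the anchor of the neighboring link, unless the block ends there. This gives a subpath $\Gamma$ between two points $a,b\in S(u,v)$.
We claim that $\E(\Gamma)\le\bar\sigma$.

Split $\Gamma$ into at most $M$ parts, each containing one link of the sequence, and let $v_1,v_2,\dots$ be their chord vectors. Each part, and each union of two
consecutive parts, lies within four consecutive links, and so has excess at most $\sigma$. Hence $|v_i|\ge\rho/2$, and \eqref{eq:angle} gives
$|\hat v_i-\hat v_{i+1}|^2\le8\sigma/\rho$. It follows that $|\hat v_i-\hat v_1|^2\le8M^2\sigma/\rho$, and
\[
  \E(\Gamma)\le M\sigma+\sum_i|v_i|\bigl(1-\ip{\hat v_i,\hat v_1}\bigr)\le M\sigma+\frac{4M^2\sigma L}{\rho}\le\bar\sigma .
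\]
In particular $|ab|>0$. Use orthonormal coordinates $(x,y)\in\R\times\R^{d-1}$ with origin $a$ and with the first axis pointing to $b$.
Every point of $\Gamma$ satisfies $|ab|^2+4|y|^2\le\norm\Gamma^2$, and thus $|y|\le\sqrt{\bar\sigma L}$.

For all $a,b\in S(u,v)$ with $|ab|>0$, we add to $A(u,v)$ the following points $(x,y)$. The coordinate $x$ is a multiple of $\rho/8$ in $[-L,L]$, and $y$ belongs to a
$\gamma$-net of the ball of radius $\sqrt{\bar\sigma L}$, where $\gamma=\sqrt{\sigma\rho/(8M)}$. If $\sigma=0$, the net is $\{0\}$. Otherwise the ratio of the
radius to $\gamma$ is $\sqrt{40M^3}\,\beta$. In both cases we add $(dm)^{O(d)}$ points in total.

The first coordinate increases by at least $\norm Q-\E(\Gamma)\ge\rho/2$ from $p$ to $q$. So the segment $pq$ contains a point $w$ whose first coordinate is a
multiple of $\rho/8$ and which has $|pw|,|wq|\ge\rho/8$. Choose $z_Q=w+\xi\in A(u,v)$ with $|\xi|\le\gamma$, and let $e$ be the unit vector from $p$ to $q$. Then
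\[
  |pz_Q|\le|pw|+\ip{e,\xi}+\frac{\gamma^2}{2|pw|},\qquad
  |z_Qq|\le|wq|-\ip{e,\xi}+\frac{\gamma^2}{2|wq|}.
\]
The sum is at most $|pq|+8\gamma^2/\rho\le\norm Q+\sigma/M$.
\end{proof}

\subsection{The algorithm}

We now prove Theorem~\ref{thm:p2p}, using three auxiliary lemmas from Section~\ref{sec:aux}.

\paragraph{Construction.}
The algorithm collects candidate paths and returns the best feasible one. For every $x\in P$, one candidate follows the segments $sx$ and $xt$ and visits all
the points on them. This settles the case $G=0$. The algorithm then tries all values of $k$, $\sigma$ and $G>0$, all listed anchor systems, all rotations from
Lemma~\ref{lem:rotation}, and all the shifts defined next. The rotation is applied to both $P$ and the anchors.

\emph{Grids.}
If $\sigma>0$, let $\eta=\sigma/(40n\sqrt d)$. If $\sigma=0$, take $\eta>0$ so small that points of $P$ in a common cube of side $\eta$ coincide. Let
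$W=640d^2G$. Among the numbers $\eta,2\eta,4\eta,\dots$, let $\ell_0$ be the first that is at least $1280d^2m\sigma$, and let $\Delta$ be the first that is at least
$\max\{W,\ell_0,10d\B\}$. The numbers $\eta,2\eta,\dots,\Delta$ are the \emph{levels}. With $R=200dnm+1$, a \emph{shift} is a number
\[
  \zeta=i\Delta/R+i'\eta,\qquad 0\le i<R,\quad 0\le i'<\ell_0/\eta ,
\]
where $i,i'$ are integers. For a level $\ell$, the \emph{$\ell$-grid} consists of the hyperplanes $\{x_a=y\}$ with $a\in[d]$ and $y\in\zeta+\ell\Z$. The \emph{level}
$\ell(h)$ of a hyperplane $h$ of the $\eta$-grid is the largest $\ell$ whose grid contains $h$.

\emph{Cells.}
The root cell is the cube of the $\Delta$-grid that contains $s$. Points outside it are ignored, and the shift is skipped if $t$ is one of them. Bisect each cell along
the first of its longest sides, down to cubes of side $\eta$. This gives a binary tree $T_0$, which is used only in the analysis. Let $\ell(C)$ be half the longest side of a cell $C$.
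The \emph{walls} of an internal cell $C$ are its $2d$ faces and the face shared by its two children. They lie on hyperplanes of level at least $\ell(C)$, and the last one has
level exactly $\ell(C)$. The diameter of $C$ is at most $2\sqrt d\,\ell(C)$.

Let $T$ be the compressed tree formed by the leaves that contain points of $P$ and by their lowest common ancestors. It has fewer than $2n$ nodes. Write $C_p$ for the leaf containing $p$. The
\emph{weight} of a leaf is its number of points, and one of these points is chosen as its \emph{representative}.

\emph{Portals.}
A \emph{tile} of the hyperplane $h=\{x_a=y\}$ is a $(d-1)$-dimensional cube in $h$ of the form $\prod_{b\ne a}[y+j_b\lambda,\,y+(j_b+1)\lambda]$, with $j_b\in\Z$ and
$\lambda\in\eta2^{\Z}$. Tiles depend only on $h$. Since $y\equiv\zeta\pmod{\ell(h)}$, the tiles of side at most $\ell(h)$ are aligned with the cells. So the walls of $C$ are made of at most
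$(2d+1)2^{d-1}$ tiles of side $\ell(C)$.

Let $r=2^{j_0}$ be the first power of two that is at least $10^6d^3m$, and let $J$ be the least integer with $2^J\ge r\log_2(2\ell_0/\eta)$. Put
\[
  \theta_j=\max\bigl\{1,\ r^{d-1}2^{-\max\{0,\,j-j_0\}}\bigr\}.
\]
A \emph{portal set} of a tile $f$ consists, for some $0\le j\le J$, of the centers of at most $\theta_j$ subtiles of side $2^{-j}\side(f)$.

\emph{Lists.}
Each node of $T$ receives a list of point sets. A leaf has only one set, consisting of its representative. The list of an internal node $C$ contains every union of
\begin{enumerate}
\item[(i)] at most two points of $P$;
\item[(ii)] at most twelve points, each the intersection of the hyperplane of a wall with a segment that joins two points of $P$ and is not parallel to it;
\item[(iii)] at most $w_0$ points from the union of six sets $A(u,v)$, where
\[
  w_0=129d^2\Bigl(20d\sqrt m+4(2d+1)\lceil128\sqrt{dm}\,\rceil^{d-1}\Bigr)=d^{O(d)}m^{(d-1)/2};
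\]
\item[(iv)] one portal set for each tile of side $\ell(C)$ in the walls of $C$.
\end{enumerate}

\emph{Walks.}
A \emph{walk} in a tree is a sequence of pairs $(C,x)$, where $C$ is a node and $x\in\R^d$ is a \emph{location}, such that consecutive nodes are equal or adjacent. Its length is
the length of the path through its locations. Its weight is the total weight of the different leaves it visits. Its \emph{trace} at $C$ is the set of locations paired with $C$.
A walk in $T$ is \emph{admissible} if its trace at every node is contained in a set from that node's list.

By Lemma~\ref{lem:dp}, the algorithm computes a shortest admissible walk from $C_s$ to $C_t$ for each possible weight. It turns the walk into a candidate by prepending $s$, appending $t$,
making a round trip from the representative of each visited leaf to each of its other points, and shortcutting. This adds length at most $\sigma/20$: the bound is $2n\sqrt d\,\eta$ if
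$\sigma>0$, and nothing is added if $\sigma=0$. Leaves are disjoint, so the candidate visits at least as many points as the weight of the walk.

\paragraph{Correctness.}
Consider the correct $k,\sigma,G$ and anchor system. By Lemma~\ref{lem:rotation}, we may fix a rotation for which
\begin{equation}\label{eq:l1}
  \sum_{\text{legs }\Pi}\E_1(\Pi)\le32d^2m\sigma,\qquad \sum_{\text{halves }\Gamma}\E_1(\Gamma)\le32d^2G .
\end{equation}
We will find a shift and an admissible walk of weight at least $k-3N/m$ and length at most $\B-\sigma/20$. We assume that no point of $P$ lies on a grid hyperplane, and that no edge crosses
such a hyperplane on the boundary of a tile.\footnote{The algorithm uses half-open cells. To justify the assumption, translate $P$ and the anchors by a small generic vector with positive coordinates, the same for
all shifts, and let this vector tend to $0$. The trees do not change, there are finitely many shifts and list entries, and the points used in each entry vary continuously. So the bound on the
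length holds in the limit.}

A \emph{crossing} is a passage of an edge of $\pi^*$ through a hyperplane $h$ of the $\eta$-grid. It is \emph{regular} if its leg is long and crosses $h$ only once, and \emph{irregular} otherwise.
If $\sigma=0$, all legs are straight and no crossing is irregular. Let $X_h$ be the set of points of $h$ at which irregular crossings occur, and call a tile \emph{occupied} if it meets $X_h$.

For an occupied tile $F$, let $c_j(F)$ be the number of its occupied subtiles of side $2^{-j}\side(F)$. Let $j(F)$ be the largest $j\le J$ with $c_j(F)\le\theta_j$, and note that $j(F)\ge j_0$. Define
\[
  \cost(F)=\side(F)\sum_{j\ge j(F)}2^{-j}c_j(F),
\]
and let $\cost_\ell(h)$ be the total cost of the occupied tiles of side $\ell$ in $h$.

\begin{lemma}\label{lem:shift}
Some shift has all of the following properties.
\begin{enumerate}
\item[(S1)] The path $\pi^*$ lies in the root cell.
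\item[(S2)] Neither half crosses a hyperplane of level at least $W$ more than once.
\item[(S3)] At most $20d\sqrt m$ legs $\Pi$ cross a hyperplane of level at least $\sqrt m\,\norm\Pi$.
\item[(S4)] Every irregular crossing is on a hyperplane of level less than $\ell_0$.
\item[(S5)] $\sum_{h:\,\ell(h)<\ell_0}\cost_{\ell(h)}(h)\le\sigma/(20\sqrt d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $i,i'$ uniformly and independently. Since $R$ is odd and $\Delta/\ell$ is a power of two, for fixed $i'$ the residue $\zeta\bmod\ell$ is uniform on $R$ equally spaced values. So the expected number of
crossings of a segment $e$ with the $\ell$-grid is within $d/R$ of $\norm e_1/\ell$. A subpath $\Gamma$ crosses every hyperplane at least as often as its chord does. If it crosses a hyperplane $c\ge2$
times, the difference is at least $c/2$. Therefore, in expectation, $\Gamma$ has
\begin{itemize}
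\item at most $\norm\Gamma_1/\ell+dn/R$ crossings with the $\ell$-grid, and
\item at most $2\E_1(\Gamma)/\ell+2dn/R$ crossings with hyperplanes of the $\ell$-grid that it crosses more than once.
\end{itemize}
Over any $m$ subpaths, the terms involving $R$ sum to at most $0.01$.

We show that each property fails with probability at most $0.11$, using Markov's inequality. For (S1), apply the first bound to $\pi^*$ and the $\Delta$-grid. For (S2), apply the second bound to the halves and
use \eqref{eq:l1}. For (S3), the first bound shows that the expected number of such legs is at most $d\sqrt m+0.01$.

The last two properties are trivial if $\sigma=0$, so let $\sigma>0$. Apply the second bound to the long legs and the first bound to the other legs. The expected number of irregular crossings on the
$\ell$-grid is then at most $128d^2m\sigma/\ell+0.01$. Taking $\ell=\ell_0$ handles (S4). Taking $\ell=\eta$ gives $\mathbb E\sum_h|X_h|\le129d^2m\sigma/\eta$.

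For (S5), condition on $i$. This fixes the $\eta$-grid, its tiles and the sets $X_h$. A given $h$ has level $\ell<\ell_0$ with probability at most $\eta/\ell$. By Lemma~\ref{lem:patch}, its expected contribution to the
sum is at most $32\eta|X_h|/r$. So the sum has expectation at most $32\cdot129d^2m\sigma/r\le\sigma/(200\sqrt d)$.
\end{proof}

Fix such a shift. A regular crossing of a leg $\Pi$ with $h$ is \emph{high} if $\ell(h)\ge\norm\Pi/(128d)$, and \emph{low} otherwise. A leg has at most $128d+1$ high crossings for each axis, and so at most $129d^2$ in all.
Call a link \emph{broken} if it contains a high crossing. There are at most $129d^2m=M/m$ broken links.

\begin{lemma}\label{lem:cell}
For every internal cell $C$, at most twelve low crossings lie on the walls of $C$. At most $w_0$ broken links cross the walls of $C$, and they belong to at most six blocks.
\end{lemma}

\begin{proof}
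Suppose that a curve crosses a wall, and that this is its only crossing with the hyperplane of that wall. Then the crossing is on the wall between the children, or it is the first entry of the curve into $C$,
or it is the last exit. So a curve has at most three crossings of this kind.

A leg with a low crossing on a wall is long, and its length exceeds $128d\,\ell(C)$, which is at least $64$ times the diameter of $C$. By Lemma~\ref{lem:packing} there are at most four such legs. This proves the first claim.

Broken links lie in long legs. By (S3), at most $20d\sqrt m$ legs of length at most $\ell(C)/\sqrt m$ cross the walls. Each wall can be covered by $\lceil128\sqrt{dm}\,\rceil^{d-1}$ sets of diameter at most
$\ell(C)/(64\sqrt m)$. By Lemma~\ref{lem:packing}, each of these sets meets at most four of the remaining long legs. Every leg has at most $129d^2$ broken links, which gives the bound $w_0$.

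If $\ell(C)<W$, the diameter of $C$ is at most $2\sqrt d\,W\le L-G$, and Lemma~\ref{lem:blocks} bounds the number of blocks. Otherwise, by (S2), each half has at most three crossings on the walls, so at most six links cross them.
\end{proof}

We now turn the path $\pi'$ of Lemma~\ref{lem:slack} into a walk in $T_0$ from $(C_s,s)$ to $(C_t,t)$.

\emph{Jumps and broken links.}
For a broken link $Q$ of $\pi'$ with ends $p,q$, let $z=z_Q$. For a jump with ends $p,q$, let $z=p$. The walk moves from $(C_p,p)$ to $(C_p,z)$, follows the tree to $(C_q,z)$ while keeping the location $z$, and moves to $(C_q,q)$.
In total this adds length at most $(M/m)(\sigma/M)\le\sigma/10$, and it loses at most $(M/m)(N/M)=N/m$ points. If a broken link is routed through an internal cell $C$, then its ends are separated by a wall of $C$, so it crosses one.

\emph{Other links.}
The walk follows each edge from leaf to leaf. At a crossing $x$, it must follow the tree between two adjacent leaves, and $x$ lies on a wall of every internal cell on the way. If the crossing is regular, then it is low, and the walk
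keeps the location $x$ throughout.

If the crossing is irregular, say on $h$, let $F$ be the tile of side $\ell(h)$ that contains $x$, and let $\lambda_F=2^{-j(F)}\ell(h)$. At each node $C$ on the way, including the two leaves, the location is the center of the tile of side
$\min\{\ell(C),\lambda_F\}$ that contains $x$. Inside each of the two leaves, we connect this center to $x$ through the centers of successively halved tiles containing $x$. We stop at a side $\lambda_{\min}$, common to all crossings and so small that
no tile of that side contains two points of $X_h$, and then step to $x$. All the steps used at irregular crossings are called \emph{patch steps}.

\emph{Length of the patch steps.}
On the way up the tree, $\ell(C)$ doubles when we leave a cell that is a cube, and is otherwise unchanged. So a patch step of positive length either ends at a point of $X_h$, or joins the center of an occupied tile $f$ of side $\lambda<\lambda_F$ to the center of its parent tile.
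A step of the second kind has length $\frac12\sqrt{d-1}\,\lambda$, and its two nodes are determined by $f$ and by the side of $h$ on which it occurs. Indeed, if $\lambda<\eta/2$, both nodes are the leaf next to $f$. Otherwise they are the cube of side $2\lambda$ next to $f$
and its parent. A step of the first kind has length at most $\sum_{j\ge1}\frac12\sqrt{d-1}\,2^{-j}\lambda_{\min}$. Hence the \emph{different} patch steps belonging to $F$ have total length at most $\sqrt d\cost(F)$.

View the walk as a multigraph on pairs. While a patch step has at least three copies, delete two of them. This preserves connectivity and the parity of all degrees. So there is still an Euler trail from $(C_s,s)$ to $(C_t,t)$ through the same pairs,
and we take it as our walk. By (S4) and (S5), its patch steps have total length at most $2\sqrt d\cdot\sigma/(20\sqrt d)=\sigma/10$.

\emph{Traces.}
Let $C$ be an internal cell. By Lemmas~\ref{lem:anchors} and~\ref{lem:cell}, the locations at $C$ that come from jumps, low crossings and broken links are as in (i), (ii) and (iii). Now let $f$ be an occupied tile of side $\ell(C)$ in a wall of $C$. It lies in a
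single tile $F$ as above. If $\lambda_F\ge\ell(C)$, the irregular crossings in $f$ use only the center of $f$. Otherwise $\lambda_F=2^{-j}\ell(C)$ for some $j\le j(F)$, and they use at most $c_{j(F)}(F)\le\theta_{j(F)}\le\theta_j$ centers of subtiles of that side.
In both cases they use a portal set of $f$, as in (iv).

\emph{Passing to $T$.}
Delete all pairs whose node is not in $T$. The result is a walk in $T$, because a path in $T_0$ between two nonadjacent nodes of $T$ passes through a third node of $T$. Next, at the leaves, keep just one pair $(C_p,p)$ for each point $p$ of $\pi'$ that was not lost, using the first pair
for $s$ and the last pair for $t$. We still have a walk, since a leaf has at most one neighbor. Deletions do not increase the length. Finally, move the at most $n$ remaining leaf locations to their representatives, at a cost of at most $\sigma/20$.

The resulting walk is admissible. Its weight is at least $k-2N/m-N/m\ge(1-3/m)k$, and its length is at most
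\[
  \B-\frac\sigma2+\frac\sigma{10}+\frac\sigma{10}+\frac\sigma{20}\ \le\ \B-\frac\sigma{20}.
\]
So the algorithm finds a feasible candidate with at least $(1-3/m)k$ points.

\paragraph{Running time.}
There are $(dm)^{O(d^2)}n^{O(1)}$ choices of parameters, anchor system, rotation and shift. Each listed set has at most $14+w_0+(2d+1)2^{d-1}r^{d-1}=d^{O(d)}m^{d-1}$ points. It remains to bound the length of a list.

Parts (i) and (ii) have $(dn)^{O(1)}$ possibilities. Part (iii) has $n^{12}(dm)^{O(dw_0)}$ possibilities. This is at most $n^{12}2^{d^{O(d)}m^{d-1}}$, because $\log m=O(m^{(d-1)/2})$.

For (iv), fix a tile and a value of $j$. If $j\le j_0$, there are at most $2^{r^{d-1}}$ portal sets. If $j=j_0+l$ with $1<2^l\le r^{d-1}$, we choose at most $\theta_j=r^{d-1}2^{-l}$ out of $2^{ld}\theta_j$ subtiles, in at most
$(e2^{ld})^{\theta_j}=2^{O(dr^{d-1})}$ ways. For larger $j$ there are at most $2^{Jd}$ portal sets. Since $2^J=O(r\log(dmn))$, the number of possibilities for all the tiles of a cell is
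\[
  (\log n)^{O(d^22^d)}\cdot2^{d^{O(d)}m^{d-1}}\le n\cdot2^{d^{O(d)}m^{d-1}} ,
\]
where we used $(\log n)^x=O(n2^{x^2})$. Lemma~\ref{lem:dp} now gives the running time claimed in Theorem~\ref{thm:p2p}. \qed

\subsection{Auxiliary lemmas}\label{sec:aux}

\begin{lemma}\label{lem:rotation}
One can list $(dm)^{O(d^2)}$ rotations of $\R^d$, in time $(dm)^{O(d^2)}$, with the following property. For any two collections of at most $m$ paths each, some listed rotation makes the total $\ell_1$-excess of each collection at most $32d^2$ times its total excess.
\end{lemma}

\begin{proof}
Let $\epsilon=1/(16d^2m)$. Every rotation is a product of $\binom d2$ rotations in coordinate planes. Discretizing their angles gives a list of the stated size that approximates every rotation within $\epsilon$ in operator norm. Take a uniformly random rotation and a listed
rotation within $\epsilon$ of it. Let $u$ and $u'$ denote corresponding rows of the two matrices. For a unit vector $c$ we have the standard bound $\Pr[|\ip{c,u}|\le x]\le x\sqrt d$.

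A path with zero chord has $\E_1\le\sqrt d\,\E$ under every rotation. For each other path, let $c$ be the direction of its chord. Let $\mathcal G$ be the event that $|\ip{c,u}|\ge2\epsilon$ for all these paths and all rows. Then $\Pr[\mathcal G]\ge3/4$.

Fix such a path $\Gamma$, and put $\gamma_e=|\hat e-c|$ for each nonzero edge vector $e$. Then $\E(\Gamma)=\frac12\sum_e|e|\gamma_e^2$. The row $u'$ contributes to $\E_1(\Gamma)$ twice the sum of $|\ip{e,u'}|$ over the edges for which $\ip{e,u'}$ and $\ip{c,u'}$ have opposite signs.
Such an edge satisfies $|\ip{\hat e,u'}|+|\ip{c,u'}|\le\gamma_e$. Under $\mathcal G$ this implies $|\ip{c,u}|\le2\gamma_e$, an event of probability at most $2\sqrt d\,\gamma_e$. Summing over the rows,
\[
  \mathbb E\bigl[\E_1(\Gamma)\mathbf 1_{\mathcal G}\bigr]\le d\sum_e2|e|\gamma_e\cdot2\sqrt d\,\gamma_e\le8d^2\E(\Gamma).
\]
By Markov's inequality, for each collection the probability that $\mathcal G$ holds and the claimed bound fails is at most $1/4$. So both bounds hold with probability at least $1/4$.
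\end{proof}

\begin{lemma}\label{lem:patch}
For every hyperplane $h$ of the $\eta$-grid, $\ \sum_{\text{levels }\ell<\ell_0}\cost_\ell(h)/\ell\le32|X_h|/r$.
\end{lemma}

\begin{proof}
Let $\phi_j=2^{-|j-j_0|}/r$, so that $\sum_j\phi_j\le3/r$. Fix an occupied tile $F$ of side $\ell$. Write $c_j=c_j(F)$, $j^*=j(F)$ and $\Phi=\sum_{j\ge1}\phi_j(c_j-c_{j-1})$. Then
\[
  \frac{\cost(F)}\ell=2^{1-j^*}c_{j^*}+2\sum_{j>j^*}2^{-j}(c_j-c_{j-1})\le2^{1-j^*}c_{j^*}+2\Phi ,
\]
because $\phi_j=2^{-j}$ for $j\ge j_0$.

If $j^*=J$, the first term is at most $2^{1-J}|X_h\cap F|$. Otherwise, write $j^*+1=j_0+l$ with $l\ge1$. By the choice of $j^*$, we have $c_{j_0+l}>\max\{1,r^{d-1}2^{-l}\}$. Let $i=\max\{0,j_0-l-1\}$. Then $c_i\le c_{j_0+l}/2$, since either $c_i=c_0=1$, or
$c_i\le2^{i(d-1)}\le r^{d-1}2^{-l-1}$. For $i<j\le j_0+l$ we have $\phi_j\ge2^{-j_0-l}$. Hence $\Phi\ge2^{-j_0-l}c_{j_0+l}/2$, and the first term is at most $8\Phi$.

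Let $D(\lambda)\ge0$ be the number of occupied tiles of side $\lambda$ in $h$ minus the number of side $2\lambda$. Summing over $F$ gives
\[
  \frac{\cost_\ell(h)}{\ell}\le10\sum_{j\ge1}\phi_jD(2^{-j}\ell)+2^{1-J}|X_h| .
\]
Now sum over $\ell$. For each $j$, the sum of $D(2^{-j}\ell)$ telescopes and is at most $|X_h|$. There are at most $2^J/r$ levels below $\ell_0$. So the total is at most $(30+2)|X_h|/r$.
\end{proof}

\begin{lemma}\label{lem:dp}
Suppose that every list has at most $K$ sets, each of at most $w$ points. Then shortest admissible walks from $C_s$ to $C_t$, for all weights, can be computed in time $2^{O(w)}(dKn)^{O(1)}$.
\end{lemma}

\begin{proof}
Choose a listed set $S_C$ for each node. Form the graph on the pairs $(C,x)$ with $x\in S_C$, in which two pairs are joined, at their Euclidean distance, if their nodes are equal or adjacent. By Euler's theorem, we seek the sets $S_C$ and a shortest connected multigraph in this graph with
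the given weight and with multiplicities at most two. It must contain the two end pairs, and these must be its only odd vertices, or it must have no odd vertices if they coincide.

Reroot $T$ at $C_s$ and process it bottom up. A partial solution at $C$ specifies the sets, vertices and edges within the subtree of $C$. Let $U\subseteq S_C$ be the set of its vertices at $C$. We require that all its vertices below $C$ have the correct parity, that it contains the end pair of $C_t$ if that node is in the
subtree, and that every component meets $U$. Its \emph{key} consists of $S_C$, $U$, the parities on $U$, and the weight collected. Its components define a partition of $U$.

Partial solutions with the same key differ, as far as any completion is concerned, only in their lengths and partitions. For $U\ne\emptyset$, a completion induces a second partition of $U$, and connectivity depends only on whether the join of the two is $\{U\}$. So for each key it suffices to store a representative family,
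weighted by length. For $U=\emptyset$, the only partial solution is the empty one.

To compute the table at $C$, try all $S_C$ and $U$, and all stored solutions of the at most two children. These involve at most $3w$ boundary vertices. Go through the $O(w^2)$ possible edges inside $U$ and between $U$ and the children, one at a time, inserting zero, one or two copies. After each edge, reduce to a representative family
of partitions of the boundary vertices for each parity vector. This is valid for the same reason as above. Then discard the solutions that violate the requirements, restrict the partitions to $U$, and reduce again. Each node takes time $2^{O(w)}(dKn)^{O(1)}$. At the root $U$ is a single vertex, so the stored
solutions with the correct parity there are the desired multigraphs.
\end{proof}

\section{An EPTAS for Orienteering}\label{sec:eptas}

It remains to remove the prescribed endpoint and to allow prizes.

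\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $t$ is not prescribed, try every input point within distance $\B$ of $s$. Let $\OPT$ be the optimal prize, which we may assume is positive. Guess the largest prize $\omega\le\OPT$ on an optimal path, and let $u=\delta\omega/(6n)$. Delete the points of prize greater than $\omega$, and replace each remaining point of prize $\omega_p$ by
$\lfloor\omega_p/u\rfloor$ copies. Add two more points, at $s$ and at $t$. This is a point-to-point instance with $O(n^2/\delta)$ points and optimum $k\ge\OPT/u-n$.

Apply Theorem~\ref{thm:p2p} with $m=\lceil10/\delta\rceil$. The resulting path is feasible, and its prize in the original instance is at least
\[
  u\bigl((1-3/m)k-2\bigr)\ge(1-3/m)\OPT-(n+2)u\ge(1-\delta)\OPT .
\]
The running time is $2^{d^{O(d)}/\delta^{d-1}}n^{O(1)}$.
\end{proof}

\section{A Reduction from TSP}

We weight each point by the cost of attaching it to a tour afterwards, and we add a ray that forces the path to return to its start.

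\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
Let $P$ have $n\ge2$ points, a minimum spanning tree of length $\tau$, and an optimal tour of length $\OPT\in[\tau,2\tau]$. Root the tree at a point $s$ with the largest first coordinate. For $p\ne s$, let $\omega_p$ be the length of the edge from $p$ to its parent. Put $u=\delta\tau/n$ and $D=u\lceil3\tau/u\rceil$.

The orienteering instance has root $s$ and contains the \emph{ray points} $s+jue_1$ for $0\le j\le D/u$. It also contains $\lfloor\omega_p/u\rfloor$ copies of each $p\ne s$. The number of points is $n'\le5n/\delta$. Move each copy by at most $u/n'$ to make all points distinct. This changes the length of any path without repeated points by at most $2u$.

We try the budgets $D+b+2u$, where $b\le3\tau$ is a multiple of $\delta\tau$, and return the best tour obtained. Consider the value with $\OPT\le b\le\OPT+\delta\tau$. All points can then be visited, by following an optimal tour and then the ray. So the returned path misses at most $\delta n'\le5n$ points. Move the copies back, and shortcut the path so that it
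visits each location once. Its length is at most $D+b+4u\le D+\OPT+3\delta\tau$.

The path visits a ray point at distance at least $D-5\delta\tau$ from all of $P$. If it ended off the ray, its length would be at least $2D-10\delta\tau>D+2\tau+3\delta\tau$. So it ends on the ray. Its ray points form at most $n$ consecutive groups, so at least $D/u-6n$ of its edges join two ray points. These edges have total length at least $D-6\delta\tau$.

Now map all ray points to $s$. Those edges disappear, and no other edge becomes longer, by the choice of $s$. We obtain a closed walk through $s$ of length at most $\OPT+9\delta\tau$. If a point $p\in P$ is not on this walk, then all its copies were missed. So the values $\omega_p$ of these points sum to at most $(5n+n)u=6\delta\tau$. Adding two copies of the
parent edge of each such point gives a connected Eulerian multigraph on $P$. Shortcutting it gives a tour of length at most $\OPT+21\delta\tau\le(1+21\delta)\OPT$.
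\end{proof}

\end{document}
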